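\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,a4wide}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\ga}{\gamma}
\newcommand{\si}{\sigma}
\newcommand{\und}{\underline}
\newcommand{\R}{\mathbb R}
\newcommand{\G}{\mathbb G}
\newcommand{\T}{\mathcal T}
\newcommand{\J}{\mathcal J}
\newcommand{\bL}{\bar\Lambda}

\begin{document}

\title{Non local branching Brownians with selection:\\
optimal rate and lifetime of the continuum limit}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider $N$ Brownian particles on $\R$ which give birth at rate one to randomly displaced children, the leftmost particle being removed at each birth. De Masi, Ferrari, Presutti and Soprano-Loto proved that the empirical measure has a deterministic limit, with a polynomial error bound which is effective up to times of order $\log N$. We determine the optimal rate and the optimal time window. On a bounded time interval, the probability that the Kolmogorov distance from the limit ever exceeds $\eps$ is at most $2e^{-cN\eps^2}$. For compactly supported data, the distance tends to zero uniformly on $[0,T_N]$ if and only if $T_N=o(\log^2N)$. When $\log N\ll T_N\ll\log^2N$, its expected maximum is $\exp\{-(\kappa+o(1))\log^2N/T_N\}$ with an explicit $\kappa$. The results also cover local branching, for which $\kappa=1$.
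\end{abstract}

\paragraph{Keywords} Hydrodynamic limit. Branching and selection. Brunet--Derrida models. Concentration inequalities.

\section{Introduction}

The work of Brunet and Derrida \cite{BD} on fronts in finite populations has led to a family of particle systems in which reproduction is balanced by removal from the left. A position represents the fitness of an individual, and the removal represents selection. In the version of Durrett and Remenik \cite{DR}, particles stand still and children are displaced at random. De Masi, Ferrari, Presutti and Soprano-Loto let the particles diffuse, first with children born at the position of the parent \cite{DFPS1} (the $N$-BBM) and then with displaced children \cite{DFPS2}. The last model is the subject of this paper.

If $p$ is the law of the displacement, the macroscopic density is formally governed by the free boundary problem
\begin{equation}\label{fbp}
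\partial_tu=\tfrac12\partial_r^2u+p*u\ \text{ for }r>\ga_t,\qquad
u=0\ \text{ for }r\le\ga_t,\qquad \int u(r,t)\,dr=1 .
\end{equation}
In \cite{DFPS2} the limit $u$ is constructed by means of barriers, and it is shown to agree with the classical solution of \eqref{fbp} whenever there is one. Existence is proved locally in time in \cite{Lee}, and globally for the $N$-BBM in \cite{BBP}. The main theorem of \cite{DFPS2} compares the particles with $u$ at $2^n$ equally spaced times in $[0,T]$. Outside an event of probability $c2^nN^{-1/12}$, it gives an error whose leading terms are
\begin{equation}\label{old}
e^TT^{-1/2}2^{3n/2}N^{-1/12}+2^{-n}T .
\end{equation}
This can be small only if $T=O(\log N)$.

Hydrodynamic limits have since been obtained for several related systems, see for instance \cite{At,BBNP}. The best quantitative result we know is due to B\'erard and Fr\'enais \cite{BF}. It concerns local branching, and it allows more general motions and initial laws than we do. For $\beta<1/2$ and a fixed time, it bounds the probability of an error $N^{-\beta}$ by $c_2\exp\{-c_1N^{(1-2\beta)/3}\}$.

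At very long times the particles cannot follow $u$, because their speed is smaller by a term of order $\log^{-2}N$. This was predicted in \cite{BD} and proved for branching random walks in \cite{BG}. For the $N$-BBM, see \cite{Mai} for the time scale $\log^3N$, \cite{LM} for the displacement when $N$ and $T$ diverge together, and \cite{BT} for the stationary profile. Physical arguments on equations with a cutoff single out $\log^2N$ as a relaxation time \cite{KNS,PvS}. We are not aware of a proof, even for the $N$-BBM, that the continuum limit holds up to that scale.

We prove that the error on bounded time intervals is of order $N^{-1/2}$, with Gaussian tails and uniformly in time. We then prove that the continuum limit holds exactly on time windows $o(\log^2N)$, and we compute the rate at which it deteriorates. The picture behind the second result is the following. In the limit evolution, the ancestral line of a typical particle at time $T$ makes an excursion of height about $\sqrt T$ ahead of the front. The density decays like $e^{-\la r}$ for a constant $\la>0$, so $N$ particles can only reach a height $L\simeq\la^{-1}\log N$. The error is the weight of the excursions higher than $L$.

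Several ingredients are borrowed. The deterministic barriers are those of \cite{DFPS1,DFPS2}. The comparison with $(1\pm\eta)N$ independent families killed at a deterministic boundary is the idea of \cite{BF}, and it rests on a monotone coupling as in \cite{BG,Mai}. Truncation at height about $\la^{-1}\log N$ is standard in the subject \cite{BD,BBS,Mai}. The main new steps are two-sided estimates for the high excursions, which need only a rough location of the boundary, and a maximal inequality which loses no factor of $T$. We neither use nor prove regularity of the free boundary.

\section{The model}

We keep the terminology of \cite{DFPS2}. Let $p$ be a probability measure on $\R$ and let $\rho_0$ be a bounded probability density.

\smallskip\noindent{\it The basic process $\und y(t)$.}
Particles perform independent standard Brownian motions. At rate one, a particle at $x$ gives birth to a child at $x+Z$, where $Z$ has law $p$ and is independent of everything else. The parent stays where it is.

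\smallskip\noindent{\it The true process $\und x(t)$.}
The rules are the same, except that after each birth the leftmost particle, possibly the child, is removed. The process starts from $N$ independent points with density $\rho_0$. It can be realized as a subset of $\und y(t)$.

\smallskip\noindent{\it Assumptions.}
Our first theorem needs no further hypothesis. For the second we assume
\[
\text{(C)}\qquad \rho_0\text{ is supported in }[-A,A]\text{ and }p\text{ is supported in }[-\xi,\xi].
\]
This includes the setting of \cite{DFPS2}, where $\rho_0$ and $p$ are also smooth. It also includes the $N$-BBM, where $Z=0$.

\smallskip\noindent{\it Tails and mass transport order.}
For a configuration $\und x$, let $|\und x|$ be the number of particles and $\pi_{\und x}(r)$ the number of them in $(r,\infty)$. We write $\und x\preccurlyeq\und z$ if $\pi_{\und x}\le\pi_{\und z}$. We set
\[
F^N_t(r)=N^{-1}\pi_{\und x(t)}(r),\qquad U_0(r)=\int_r^\infty\rho_0(x)\,dx ,
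\]
and denote by $\|\cdot\|$ the supremum norm in $r$.

\smallskip\noindent{\it The one particle process.}
Let $X$ be a Brownian motion with additional jumps of law $p$ at rate one. Its law is $P_x$ when $X_0=x$, and $P_{\rho_0}$ when $X_0$ has density $\rho_0$. We use the many-to-one formula: if the basic process starts from one particle at $x$, the expected sum of a functional $\Phi$ over the ancestral lines of the particles at time $t$ is $e^tE_x[\Phi(X_s,s\le t)]$. In particular, mean tails and mean densities both evolve by the semigroup
\[
\T_t\phi(r)=e^tE_0[\phi(r-X_t)] .
\]

\section{Main results}

For $\delta\in(0,1]$ call $\G=\{\delta,2\delta,\dots\}$ the set of grid times. Let $U^\delta_0=U_0$ and, for $t\in\G\cup\{0\}$,
\begin{equation}\label{barrier}
U^\delta_{t+s}=\T_sU^\delta_t\quad(0\le s<\delta),\qquad
U^\delta_{t+\delta}=\min\{1,\T_\delta U^\delta_t\}.
\end{equation}
This is the tail of the upper deterministic barrier of \cite{DFPS2}. By Lemma \ref{comp} below, $U^\delta_t$ converges as $\delta\to0$ to the tail $U_t$ of a probability density. Under the assumptions of \cite{DFPS2}, this density is their $u(\cdot,t)$. We study
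\[
\Delta_N(T)=\sup_{0\le t\le T}\|F^N_t-U_t\|,\qquad \mathcal E_N(T)=E[\Delta_N(T)] .
\]
The distance is the one used in \cite{DFPS2}, but the supremum is now over all times.

\begin{theorem}\label{main1}
For every $T>0$ there is $c>0$, depending only on $T$ and $\|\rho_0\|$, such that
\[
P[\Delta_N(T)>\eps]\le2e^{-cN\eps^2}\qquad\text{for all }N\ge1,\ \eps>0 .
\]
In particular $\mathcal E_N(T)\le CN^{-1/2}$, with $C$ depending only on $T$ and $\|\rho_0\|$.
\end{theorem}

Neither $N^{-1/2}$ nor $N\eps^2$ can be improved: if $r$ is a median of $\rho_0$, then $NF_0^N(r)$ is binomial with parameters $N$ and $1/2$.

Under (C), let
\[
\Psi(\theta)=\frac{\theta^2}2+\int e^{\theta z}p(dz).
\]
Since $\Psi(0)=1$ and $\Psi''\ge1$, there is a unique $\la>0$ with $\la\Psi'(\la)=\Psi(\la)$. We set
\[
v=\Psi'(\la),\qquad \si^2=\Psi''(\la),\qquad \kappa=\frac2{\la^2\si^2}.
\]

\begin{theorem}\label{main2}
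Assume {\rm(C)} and let $(T_N)$ be a sequence of positive numbers.
\begin{itemize}
\item[(i)] $\Delta_N(T_N)\to0$ in probability if and only if $T_N/\log^2N\to0$.
\item[(ii)] If $T_N/\log N\to\infty$ and $T_N/\log^2N\to0$, then
\[
\mathcal E_N(T_N)=\exp\Big\{-\big(\kappa+o(1)\big)\frac{\log^2N}{T_N}\Big\}.
\]
\end{itemize}
\end{theorem}

For the $N$-BBM, $\la=v=\sqrt2$ and $\kappa=1$. In this case $U$ is the tail of the classical solution of \eqref{fbp}, see \cite{BBP}. It is proved in \cite{BPT} that, for compactly supported data, $U_t(m_t+\cdot)$ converges uniformly to the tail of the minimal travelling wave, where $m_t=\sqrt2t-\frac3{2\sqrt2}\log t+{\rm const}$. By part (i), the particles have this same profile and position at all times $1\ll t\ll\log^2N$.

\medskip\noindent{\bf Outline of the paper.}
Section \ref{sdet} concerns the deterministic barriers. In Section \ref{ssto} we compare the true process with sums of independent families, and in Section \ref{sp1} we prove Theorem \ref{main1}. Section \ref{sp2} derives Theorem \ref{main2} from two propositions. These are proved in Section \ref{slong}, using the path estimates of Section \ref{stilt}. Three facts on L\'evy processes are left to the Appendix.

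\section{Deterministic barriers and their probabilistic representation}\label{sdet}

\subsection{Comparison}

For $t\in\G$, the function $\T_\delta U^\delta_{t-\delta}$ is continuous and strictly decreasing from $e^\delta$ to $0$. From now on $\ga_t$ denotes the point where it equals $1$. Thus $U^\delta_t(r)=1$ if and only if $r\le\ga_t$. By induction, for all $t\ge0$,
\begin{equation}\label{rep}
U^\delta_t(r)=e^tP_{\rho_0}\big[X_t>r,\ X_s>\ga_s\text{ for all }s\in\G\cap[0,t]\big].
\end{equation}
The total mass $U_t^\delta(-\infty)$ lies in $[1,e^\delta]$, and it equals $1$ at grid times.

We call $V$ a \emph{subsolution} on $[t_0,t_1]$ if $V_t\le1$ and $V_t\le\T_{t-s}V_s$ whenever $t_0\le s\le t\le t_1$.

\begin{lemma}\label{comp}
{\rm(a)} If $V$ is a subsolution on $[t_0,t_1]$ and $V_{t_0}\le U^\delta_{t_0}$, then $V\le U^\delta$ on $[t_0,t_1]$.

{\rm(b)} For all $t$ and $\delta$, $U^\delta_t$ is Lipschitz with constant $3(1+\|\rho_0\|)$.

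{\rm(c)} The limit $U=\lim_{\delta\to0}U^\delta$ exists, $U_t$ is the tail of a probability density, and $0\le U^\delta_t-U_t\le2\delta$ for all $t\ge0$.
\end{lemma}

\begin{proof}
Part (a) follows from \eqref{barrier} by induction on the grid times, since $\T_t$ preserves order.

For $t\le1$, the density of the measure in \eqref{rep} is at most $e\|\rho_0\|$. For $t>1$, drop the constraints in $(t-1,t]$ and use the Gaussian part of $X_t-X_{t-1}$. This gives the bound $e^{1+\delta}/\sqrt{2\pi}\le3$ and proves (b).

Finally, $e^{-\delta}U^\delta$ is a subsolution, so $e^{-\delta}U^\delta\le U^{\delta'}$ for all $\delta,\delta'$. Hence the limit exists, $U\le1$, and $e^{-\delta}U^\delta\le U\le U^\delta$. Together with (b), this gives (c).
\end{proof}

In the rest of the paper $\delta=2^{-m}$ for some integer $m\ge1$, so that positive integers and half-integers are grid times. \emph{No constant will depend on $\delta$.}

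\subsection{The tilted process}

We assume (C) from now on, except in Sections \ref{ssto} and \ref{sp1}. Constants may depend on $p$ and $\rho_0$. The \emph{height} of a particle at position $x$ at time $s$ is $x-vs$.

Let $S$ be the L\'evy process with Laplace exponent
\[
\Lambda(\theta)=\Psi(\la+\theta)-\Psi(\la)-v\theta .
\]
It is the sum of a standard Brownian motion and an independent centered compound Poisson process with jumps bounded by $\xi$. Its variance at time $t$ is $\si^2t$. We write $Q_{s,x}$ for its law and expectation when $S_s=x$, and $Q_x=Q_{0,x}$. For a finite measure $\nu$ we write $Q_\nu=\int\nu(dx)Q_x$. Since $\Psi(\la)=\la v$, an exponential change of measure gives
\begin{equation}\label{tilt}
e^tE_x\big[\Phi(X_s-vs,\,s\le t)\big]=e^{\la x}Q_x\big[e^{-\la S_t}\Phi(S_s,\,s\le t)\big].
\end{equation}
Put $\mu(dx)=e^{\la x}\rho_0(x)dx$, a measure with mass in $[e^{-\la A},e^{\la A}]$. Put also
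\[
f_t=\ga_t-vt,\qquad G_{s,t}=\{S_{s'}>f_{s'}\text{ for all }s'\in\G\cap(s,t]\},\qquad G_t=G_{0,t}.
\]
Then \eqref{rep} becomes
\begin{equation}\label{rep2}
U^\delta_t(vt+y)=Q_\mu[e^{-\la S_t};\,G_t,\,S_t>y].
\end{equation}

\subsection{A priori bounds on the boundary}

\begin{lemma}\label{growth}
There is $C_1$ such that, for $t\in\G\cup\{0\}$ and $s\in\G$, the inequality $U^\delta_t(r)\ge e^{-s/2}$ implies $\ga_{t+s}\ge r-C_1(1+s)$.
\end{lemma}

\begin{proof}
Let $m$ and $\varsigma^2$ be the mean and the variance of $X_1$ under $P_0$. Set
\[
R^2=2\varsigma^2(1+s),\qquad \eta=e^{-s}\,\frac{2+2s}{2+s}\le e^{-s/2},\qquad
\phi(y)=\eta\Big(1-\frac{(y-r+R)^2}{R^2}\Big).
\]
Then $\phi\le\eta\mathbf 1_{(-\infty,r]}\le U^\delta_t$. The maximum of $\T_{s'}\phi$ is $\eta e^{s'}(1-\varsigma^2s'/R^2)$. It increases for $s'\in[0,s]$ and equals $1$ for $s'=s$, when it is attained at $r-R+ms$. By Lemma \ref{comp}(a), $U^\delta_{t+s}(r-R+ms)=1$. Hence $\ga_{t+s}\ge r-R+ms$.
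\end{proof}

\begin{proposition}\label{front}
There are constants $C_2$, $R_0$, $T_0$ such that:

{\rm(a)} $-C_2(1+\sqrt t)\le f_t\le A$ for all $t\in\G$;

{\rm(b)} for each $T\ge T_0$, some integer $t\in[T-\sqrt T,T]$ satisfies $U^\delta_t(\ga_t+R_0)\le1/2$.
\end{proposition}

\begin{proof}
(a) By \eqref{rep2}, $1=U_t^\delta(\ga_t)\le e^{\la(A-f_t)}$, which is the upper bound. Lemma \ref{growth}, applied at time $0$ with $r=-A$, gives the lower bound for bounded $t$.

For large $t$, let $H=A+\si\sqrt{2t}$ and define, for $s\le t$,
\[
V_s(r)=e^{-\la(A+H)}e^sP_{\rho_0}\big[X_s>r,\ |X_{s'}-vs'|\le H\text{ for all }s'\le s\big].
\]
By \eqref{tilt}, $V\le1$. So $V$ is a subsolution with $V_0\le U_0$. Lemma \ref{comp}(a), \eqref{tilt} and Kolmogorov's maximal inequality give
\[
U^\delta_s(vs-H-1)\ge V_s(vs-H-1)\ge\tfrac12e^{-2\la(A+H)} .
\]
Take $s=t-j$ with $j=\lceil4\la(A+H)+2\rceil=O(\sqrt t)$. Lemma \ref{growth} then yields $\ga_t\ge v(t-j)-H-1-C_1(1+j)$, as required.

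(b) We use an averaging argument in the spirit of Dekking and Host \cite{DH}. If $U^\delta_t(\ga_t+R_0)>1/2$, Lemma \ref{growth} with $s=2$ gives $f_{t+2}\ge f_t+R_0-3C_1-2v$. If this held for all integers in $[T-\sqrt T,T]$, we could iterate it at least $\sqrt T/3$ times. For $R_0$ and $T$ large this contradicts (a).
\end{proof}

\section{Stochastic barriers}\label{ssto}

\subsection{Definition}

Start the basic process from $n$ independent points with density $\rho_0$. At each $t\in\G$, delete the particles in $(-\infty,\ga_t]$. We call the resulting right-continuous process $\und z^n(t)$. It is the union of $n$ independent families, so
\[
\pi_{\und z^n(t)}(r)=\sum_{i=1}^n\chi^i_t(r),
\]
where the $\chi^i$ are independent copies of a random function $\chi$. By \eqref{rep}, $E\chi_t(r)=U^\delta_t(r)$. We set
\[
D_n(T)=\sup_{t\le T}\big\|n^{-1}\pi_{\und z^n(t)}-U^\delta_t\big\| .
\]

\subsection{Stochastic inequalities}

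The next proposition adapts the comparison of \cite{BF} to non local births and to killing at discrete times.

\begin{proposition}\label{reduce}
Let $\max\{\delta,1/N\}\le\eta\le1/10$, and put $n_-=\lfloor(1-3\eta)N\rfloor$ and $n_+=\lceil(1+3\eta)N\rceil$. Then $n_\pm\in[N/2,2N]$ and
\[
P[\Delta_N(T)>10\eta]\le P[D_{n_-}(T)>\eta]+P[D_{n_+}(T)>\eta].
\]
\end{proposition}

\begin{proof}
Rank particles from the right. The relation $\und x\preccurlyeq\und z$ means that $|\und x|\le|\und z|$ and that each particle of $\und x$ lies weakly to the left of the particle of $\und z$ with the same rank.

We couple $\und x(t)$ with $\und z^n(t)$ as follows. The initial configurations are the first $N$ and the first $n$ terms of a common independent sequence. At time $0$, and after each birth and each grid time, we pair the particles of equal rank. Until the next such time, paired particles share their Brownian increments, their clock and the displacement of their child. Unpaired particles evolve independently.

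Motion and births preserve the order. All deletions remove leftmost particles, and doing so until $k$ remain replaces $\pi$ by $\min\{\pi,k\}$. So the order is also preserved by deletions, provided that afterwards the dominating configuration has at least as many particles as the other one. Therefore $\und z^{n_-}(t)\preccurlyeq\und x(t)$ as long as $|\und z^{n_-}|$ has not exceeded $N$. In the second coupling, $\und x(t)\preccurlyeq\und z^{n_+}(t)$ as long as $|\und z^{n_+}|$ has not fallen below $N$.

If $D_{n_-}(T)\le\eta$, then $|\und z^{n_-}(t)|\le n_-(1+3\eta)\le N$ on $[0,T]$. Hence
\[
F^N_t\ge(1-4\eta)(U_t-\eta)^+\ge U_t-5\eta .
\]
If $D_{n_+}(T)\le\eta$, then $|\und z^{n_+}(t)|\ge n_+(1-\eta)\ge N$ on $[0,T]$. Hence, by Lemma \ref{comp}(c),
\[
F^N_t\le(1+4\eta)(U_t+3\eta)\le U_t+10\eta .\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{main1}}\label{sp1}

In this section constants depend only on $T$ and $\|\rho_0\|$.

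\smallskip\noindent{\bf Oscillation of one family.}
Let $h=2^{-j}\le1$ and let $t\ge0$ be a multiple of $h$. For one family, let $\omega_{t,h}$ be the sum of three numbers:
\begin{itemize}
\item the number of births in $(t,t+h)$;
\item the number of deletions in $(t,t+h)$;
\item the number of particles present at time $t$ whose Brownian path moves by more than $h^{1/4}$ before time $t+h$.
\end{itemize}
For $s\in[t,t+h)$ and all $r$ we have
\begin{equation}\label{osc}
\chi_t(r+h^{1/4})-\omega_{t,h}\le\chi_s(r)\le\chi_t(r-h^{1/4})+\omega_{t,h}.
\end{equation}
The mean size of the family never exceeds $2$. The interval $(t,t+h)$ contains at most $h/\delta$ grid times, and at each of them $e^\delta-1\le2\delta$ particles are deleted on average. With Kolmogorov's inequality for the third number, we get
\begin{equation}\label{osc2}
E\omega_{t,h}\le2h+2h+2\sqrt h\le6\sqrt h .
\end{equation}

\noindent{\bf The mean of $D_n$.}
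We use the following maximal inequality \cite[Corollary 19.35]{vdV}. Consider a class of functions $\phi$ of a random element, with $|\phi|\le H$ and $H\in L^2$. Let $\mathcal N(\eps)$ be the least number of brackets $\{\phi:\phi^-\le\phi\le\phi^+\}$ with $\|\phi^+-\phi^-\|_2\le\eps$ that cover the class. Then, for $n$ independent copies of the random element and a universal constant $C$,
\begin{equation}\label{brack}
E\sup_\phi\Big|\frac1{\sqrt n}\sum_{i=1}^n(\phi^i-E\phi)\Big|\le C\int_0^{\|H\|_2}\sqrt{1+\log\mathcal N(\eps)}\,d\eps .
\end{equation}
We apply it to the class $\{\chi_s(r):s\le T,\ r\in\R\}$. By right-continuity, the supremum can be restricted to a countable set. For $H$ we take the size at time $T+1$ of the family without deletions, which is geometric with mean $e^{T+1}$.

For each multiple $t\le T$ of $h$, choose points $-\infty=r_0<\dots<r_k=\infty$, with $k\le3/h$, such that $U^\delta_t(r_i)-U^\delta_t(r_{i+1})\le h$. By \eqref{osc}, for $s\in[t,t+h)$ with $s\le T$ and $r\in[r_i,r_{i+1}]$, the variable $\chi_s(r)$ lies between
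\[
\phi^-=\big(\chi_t(r_{i+1}+h^{1/4})-\omega_{t,h}\big)^+\quad\text{and}\quad
\phi^+=\min\big\{H,\ \chi_t(r_i-h^{1/4})+\omega_{t,h}\big\}.
\]
By \eqref{osc2} and Lemma \ref{comp}(b), $E(\phi^+-\phi^-)\le Ch^{1/4}$. By the Cauchy--Schwarz inequality,
\[
E(\phi^+-\phi^-)^2\le\big(Ch^{1/4}\big)^{1/2}\big(EH^3\big)^{1/2}\le Ch^{1/8}.
\]
There are at most $Ch^{-2}$ such brackets, so $\mathcal N(\eps)\le C(1+\eps^{-32})$. Then \eqref{brack} gives $ED_n(T)\le Cn^{-1/2}$.

\smallskip\noindent{\bf Concentration.}
We use the martingale argument of Yurinskii \cite{Yu}. Revealing the families one at a time, we write $n(D_n-ED_n)=\sum_{i\le n}d_i$ as a sum of martingale differences. Replacing the $i$-th family by an independent copy changes $nD_n$ by at most $H^i+\tilde H^i$, where $H^i$ and $\tilde H^i$ are the two envelopes. Hence $|d_i|\le H^i+EH$.

The variable $H^i$ is independent of the previous families and has an exponential moment. So the conditional expectation of $e^{\theta d_i}$ is at most $e^{C\theta^2}$ for $0\le\theta\le c$. Chernoff's bound gives
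\[
P[D_n(T)>ED_n(T)+\eta]\le e^{-cn\eta^2},\qquad 0<\eta\le1 .
\]
Now choose $\delta\le1/N$. Proposition \ref{reduce} with $\eta=\eps/10$ proves the theorem for $CN^{-1/2}\le\eps\le1$. For $\eps>1$ the probability is zero. For $\eps<CN^{-1/2}$ the claimed bound exceeds $1$ if $c$ is small enough. \qed

\section{Proof of Theorem \ref{main2}}\label{sp2}

In the two propositions below, $\eps\in(0,1/4)$ is fixed, $T=T_N$ and $N\to\infty$.

\begin{proposition}\label{upper}
Suppose that $T/\log N\to\infty$ and $T/\log^2N\to0$. Choose $\delta$ in the interval $(\frac12N^{-\eps/20},N^{-\eps/20}]$. Then, uniformly in $n\in[N/2,2N]$,
\[
ED_n(T)\le\exp\Big\{-\big(\kappa(1-\eps)^2+o(1)\big)\frac{\log^2N}T\Big\}.
\]
\end{proposition}

\begin{proposition}\label{lower}
Suppose that $T/\log N\to\infty$. There are $c_\eps,C_\eps>0$ such that
\[
\mathcal E_N(T)\ge c_\eps\exp\Big\{-\big(\kappa+o(1)\big)\frac{\big((1+\eps)\log N+C_\eps\sqrt T\big)^2}{(1-2\eps)T}\Big\}-CN^{-\eps}.
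\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{main2}, given Propositions \ref{upper} and \ref{lower}]
(ii) Let $q_N$ be the bound in Proposition \ref{upper}. Then $q_N\to0$ and $q_N=N^{-o(1)}$, so $q_N\ge\max\{\delta,1/N\}$ for large $N$. By Proposition \ref{reduce} and Markov's inequality, $P[\Delta_N(T)>10\eta]\le2q_N/\eta$ for $q_N\le\eta\le1/10$. Since $\Delta_N\le1$, integration gives
\[
\mathcal E_N(T)\le10q_N+20q_N\log(1/q_N)=q_N^{1+o(1)} .
\]
In Proposition \ref{lower} we have $\sqrt T=o(\log N)$. The first term is $N^{-o(1)}$, so $CN^{-\eps}$ is negligible. Letting $\eps\to0$ in the two bounds proves (ii).

(i) The quantity $\Delta_N(T)$ is nondecreasing in $T$. If $T_N=o(\log^2N)$, apply (ii) to $\max\{T_N,\log^{3/2}N\}$. Otherwise $T_N\ge c\log^2N$ along a subsequence, for some $c>0$. Proposition \ref{lower} shows that $\liminf\mathcal E_N(c\log^2N)>0$. As $\Delta_N\le1$, this excludes convergence to zero in probability.
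\end{proof}

\section{Properties of the tilted process}\label{stilt}

Let $\si_1^2=\max_{|\theta|\le1}\Lambda''(\theta)$. For $t\ge1$ we put $K_t=C_0\sqrt t$, where
\[
C_0=2C_2+A+R_0+\xi+4\si_1+2 .
\]
Then $|f_s|\le K_t$ for all grid times $s\le t$, and the jumps of $S$ are smaller than $K_t$. By Kolmogorov's inequality,
\begin{equation}\label{kol}
Q_0\Big[\sup_{s\le t}|S_s|\ge jK_t\Big]\le\frac1{2j^2},\qquad j\ge1 .
\end{equation}
Let $\bL(\theta)=\max\{\Lambda(\theta),\Lambda(-\theta)\}$. Let $I$ be the Legendre transform of $\Lambda$, and let $\bar I(w)=\max\{I(w),I(-w)\}$. Then $\bar I$ increases with $|w|$. Since $\Lambda''\ge1$, we have $\bar I(w)\le w^2/2$. Near the origin,
\[
\bL(\theta)\sim\si^2\theta^2/2,\qquad \bar I(w)\sim w^2/(2\si^2).
\]

We write $\hat Q$ for the law of the L\'evy process with exponent $\Lambda(-\theta)$, and still call the path $S$. Time reversal on a bounded interval maps $\int dx\,Q_x$ to $\int dx\,\hat Q_x$. We refer to this as \emph{duality}. Seen backwards from $t\in\G$, the constraints become
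\[
\hat G^t_\ell=\{S_s>f_{t-s}\text{ for all }s\in\G\cup\{0\}\text{ with }s\le\ell,\ s<t\}.
\]

The first lemma factorizes the mass of the barrier into two survival weights. We shall never need to compute these weights, because they cancel.

\begin{lemma}\label{glue}
Fix $\eps\in(0,1/4]$. Let $t\in\G$ and $\ell=\lceil\eps t\rceil$, and let $\J\subset[-K_t,K_t]$ be an interval. Put
\[
\nu(dx)=e^{-\la x}\mathbf 1_\J(x)dx,\qquad a=Q_\mu[G_\ell],\qquad b=\hat Q_\nu[\hat G^t_\ell].
\]
There are $t_\eps,c_\eps>0$ such that, for $t\ge t_\eps$,
\[
c_\eps\,ab\,t^{-1/2}\le Q_\mu[e^{-\la S_t};\,G_t,\,S_t\in\J]\le ab\,t^{-1/2}.
\]
\end{lemma}

\begin{proof}
Take $t$ so large that $\ell\le t/3$. By the Markov property and duality, the middle term equals
\[
\iint Q_\mu[G_\ell,\,S_\ell\in dx]\;k(x,y)\;\hat Q_\nu[\hat G^t_\ell,\,S_\ell\in dy].
\]
Here $k(x,y)$ is the transition density from time $\ell$ to time $t-\ell$, restricted to the paths that respect the constraints in between. The Gaussian part of $S$ gives $k\le(2\pi t/3)^{-1/2}\le t^{-1/2}$, hence the upper bound.

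By Lemma \ref{A1}(b), the two measures in the integral give mass at least $c_\eps a$ and $c_\eps b$ to the interval $[2K_t,R_\eps K_t]$. For $x,y$ in this interval and $t$ large, Lemma \ref{A2} gives $k(x,y)\ge c_\eps t^{-1/2}$.
\end{proof}

We next bound the cost of climbing to a large height and the cost of coming back. Let $T\ge1$, $K=K_T$ and
\[
a_T=Q_\mu[G_T],\qquad g(s,y;t)=Q_{s,y}[e^{-\la S_t};\,G_{s,t}].
\]

\begin{lemma}\label{updown}
Let $0\le\theta\le\min\{\la,1\}$.

{\rm(a)} If $L\ge3K$ and $\tau=\inf\{s:S_s>L\}$, then
\[
Q_\mu\big[e^{-\tau\bL(\theta)};\,\tau\le T,\,G_\tau\big]\le2a_Te^{-\theta(L-3K)} .
\]

{\rm(b)} If $t\in\G$, $0\le s\le t\le T$ and $y\ge4K$, then
\[
g(s,y;t)\le Ca_T^{-1}\exp\{-\theta y+C\theta K+(t-s)\bL(\theta)\}.
\]
\end{lemma}

\begin{proof}
Let $\alpha=\inf\{s:S_s>2K\}$. For a path starting in $[-K,K]$ we have $S_\alpha\le3K$.

(a) By Lemma \ref{A1}(a), $Q_\mu[\alpha\le T,\,G_\alpha]\le2a_T$. For $x\le3K$, optional stopping of the martingale $e^{\theta S_s-s\Lambda(\theta)}$ gives
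\[
Q_x[e^{-\tau\bL(\theta)};\tau\le T]\le e^{-\theta(L-3K)} .
\]
Apply the strong Markov property at $\alpha$.

(b) Let $\nu(dx)=e^{-\la x}\mathbf 1_{\{f_t<x\le0\}}dx$ and $b_t=\hat Q_\nu[\hat G^t_t]$. We first check that
\begin{equation}\label{ab}
a_Tb_t\le C\sqrt T .
\end{equation}
For $t<t_{1/4}$ both factors are bounded. For $t\ge t_{1/4}$ we use Lemma \ref{glue}. Its middle term is at most $1$ by \eqref{rep2}, and we have $a_T\le a$ and $b_t\le b$. This proves \eqref{ab}.

The function $y\mapsto e^{\la y}g(s,y;t)$ is nondecreasing, because raising a path helps it to survive. Hence
\[
g(s,y;t)\le e^\la\int_y^{y+1}g(s,y';t)\,dy' .
\]
Consider first the paths with $S_t>0$. For them $e^{-\la S_t}\le e^{-\theta S_t}$, so their contribution to the integral is at most $e^{-\theta y+(t-s)\bL(\theta)}$. This is of the required form, since $a_T\le e^{\la A}$.

By duality, the paths with $S_t\le0$ contribute
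\[
\hat Q_\nu\big[S_{t-s}\in[y,y+1],\ \hat G^t_\ell\text{ for all }\ell<t-s\big].
\]
On this event $\alpha<t-s$ and $\hat G^t_\alpha$ holds. After time $\alpha$ the path must rise by at least $y-3K\ge\sqrt T$. The strong Markov property, Lemma \ref{A1}(a) and Lemma \ref{A3} bound the contribution by
\[
2b_t\cdot CT^{-1/2}\exp\{-\theta(y-3K)+C\theta\sqrt T+(t-s)\bL(\theta)\}.
\]
We conclude by \eqref{ab}.
\end{proof}

\section{The continuum limit at long times}\label{slong}

\subsection{Proof of Proposition \ref{upper}}

We may assume that $T$ is an integer. Put
\[
L=(1-\eps)\la^{-1}\log N,\qquad K=K_T=o(L),\qquad M=T/\delta=N^{\eps/20+o(1)} .
\]
We take $N$ so large that $L\ge6K$. A particle is \emph{high} if its height exceeds $L$.

For a particle of $\und z^n(t)$, with $t\in\G\cup\{0\}$, consider the last grid time $s\le t$ at which its ancestral line was high. Set $s=0$ if there is none. Let $W_s(t,r)$ count the particles in $(r,\infty)$ with a given value of $s$, and let $W_s(t)=W_s(t,-\infty)$. Then
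\begin{equation}\label{dec}
\pi_{\und z^n(t)}(r)=W_0(t,r)+\sum_{s\in\G,\,s\le t}W_s(t,r).
\end{equation}

\noindent{\bf Second moments.}
Take a particle of height $y$ at a time $s\in[0,t]$, where $t\in\G$ and $t\le T$. Let $Y$ count its descendants at time $t$, itself included, whose line has height in $(f_{s'},L]$ at every $s'\in\G\cap(s,t]$. Write $m(s,y;t)=EY$. By \eqref{tilt},
\begin{equation}\label{m}
m(s,y;t)=e^{\la y}Q_{s,y}\big[e^{-\la S_t};\,G_{s,t},\ S_{s'}\le L\text{ for all }s'\in\G\cap(s,t]\big].
\end{equation}
Since $f_t\ge-K$, we have $m\le e^{\la(L+K)}$ for $y\le L$. Conditioning at the first grid time after $s$, we obtain for every $y$
\[
m(s,y;t)\le\bar m:=2e^{\la(L+K)}=N^{1-\eps+o(1)} .
\]
Decompose pairs of descendants according to the time $s'$ at which their lines split. This gives
\[
E[Y(Y-1)]=2\int_s^tds'\,E\sum_im(s',y_i;t)\int p(dz)\,m(s',y_i+z;t),
\]
where the sum runs over the heights $y_i$ of the descendants at time $s'$ that have respected the constraints so far. The expectation of $\sum_im(s',y_i;t)$ is $EY$. Therefore
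\begin{equation}\label{second}
EY^2\le(1+2T\bar m)\,EY .
\end{equation}

Let $s\in\G$. Given the history up to time $s$, the variable $W_s(t)$ is a sum of independent variables of the type $Y$, one for each high particle. Its conditional mean is
\[
\bar W_s(t)=\sum_{i\text{ high at time }s}m(s,y_i;t).
\]
Similarly, $W_0(t,r)$ is a sum of $n$ independent variables, each bounded by a variable of the type $Y$. By \eqref{second} and $EW_s(t)\le n$,
\begin{equation}\label{fluct}
E|W_s(t)-\bar W_s(t)|+E|W_0(t,r)-EW_0(t,r)|\le nN^{-\eps/2+o(1)} ,
\end{equation}
uniformly in $s$, $t$ and $r$. The bound on $W_0$ also holds for $t=0$.

\smallskip\noindent{\bf Reduction to the high particles.}
Define
\[
q=\frac1n\sum_{s\in\G,\,s\le T}E\max_{t\in\G\cap[s,T]}\bar W_s(t).
\]
Let $\tilde D$ be defined as $D_n(T)$, but with the supremum restricted to $t\in\G\cup\{0\}$.

For each such $t$, the function $n^{-1}EW_0(t,\cdot)$ is continuous, monotone and at most $1$. We can cut the line at $O(1/\delta)$ points so that it varies by at most $\delta$ on each piece. By monotonicity of $W_0(t,\cdot)$, the supremum over $r$ is then controlled by these points up to an error $\delta$. The last sum in \eqref{dec} is nonnegative and at most $\sum_sW_s(t)$, and its mean is at most $nq$. Summing \eqref{fluct} over $O(M^2)$ choices of $(t,r)$ and $(s,t)$, we get
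\[
E\tilde D\le2q+\delta+CM^2N^{-\eps/2+o(1)}\le2q+C\delta .
\]

To handle the other times, we sum \eqref{osc} with $h=\delta$ over the $n$ families. Let $\omega_t$ be the sum of the variables $\omega_{t,\delta}$. Taking expectations in \eqref{osc} and using Lemma \ref{comp}(b), we find $\|U^\delta_s-U^\delta_t\|\le C\delta^{1/4}$ for $s\in[t,t+\delta)$. Hence
\[
D_n(T)\le\tilde D+C\delta^{1/4}+n^{-1}\max_t\omega_t .
\]
There are no deletions in $(t,t+\delta)$. So, given the history up to time $t$, the variable $\omega_t$ is a sum of $|\und z^n(t)|$ independent variables with mean at most $C\sqrt\delta$ and variance at most $C$. Also $|\und z^n(t)|\le n(1+\tilde D)$ and $E|\und z^n(t)|=n$. It follows that
\[
E\max_t\omega_t\le C\sqrt\delta\,n(1+E\tilde D)+CM\sqrt n .
\]
Altogether,
\begin{equation}\label{Dq}
ED_n(T)\le Cq+CN^{-\eps/80}.
\end{equation}

\noindent{\bf Bound on $q$.}
By the many-to-one formula and \eqref{tilt},
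\begin{equation}\label{q}
q\le\sum_{s\in\G,\,s\le T}Q_\mu\Big[e^{-\la S_s}\max_tm(s,S_s;t);\ G_s,\ S_s>L\Big].
\end{equation}
Let $\beta_s=\inf\{s'>s:S_{s'}<L-K\}$. Let $\Gamma_s$ be the event that $\beta_s\le T$ and that $S_{s'}\le L$ for all $s'\in\G\cap(s,\beta_s]$. Fix $\theta\in[0,\min\{\la,1\}]$ and $y>L$.

We split \eqref{m} into two cases. If $\beta_s>t$, then $S_t\ge L-K$. If $\beta_s\le t$, then $\Gamma_s$ holds and $S_{\beta_s}\ge L-2K\ge4K$, so we can apply Lemma \ref{updown}(b) at time $\beta_s$. This yields
\[
e^{-\la y}m(s,y;t)\le e^{-\la(L-K)}+\frac C{a_T}\,e^{-\theta L+C\theta K+T\bL(\theta)}\,Q_{s,y}\big[e^{-\beta_s\bL(\theta)};\Gamma_s\big].
\]
The right side does not depend on $t$, so it also bounds the maximum in \eqref{q}.

Let $\tau=\inf\{s:S_s>L\}$. On $G_s\cap\{S_s>L\}$ we have $\tau\le s\le\beta_s$, and $G_\tau$ holds. Let $\mathcal K$ be the number of grid times $s\le T$ such that $S_s>L$ and $\Gamma_s$ holds. Then
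\[
q\le CMe^{-\la(L-K)}+\frac C{a_T}\,e^{-\theta L+C\theta K+T\bL(\theta)}\,Q_\mu\big[\mathcal K\,e^{-\tau\bL(\theta)};\,\tau\le T,\,G_\tau\big].
\]
By the definition of $\Gamma_s$, the intervals $[s,\beta_s]$ counted by $\mathcal K$ are disjoint. So $\mathcal K$ is at most the number of downcrossings of $[L-K,L]$ during $[\tau,T]$. By \eqref{kol} and the strong Markov property, each further downcrossing has conditional probability at most $1/2$. Thus the expectation of $\mathcal K$, given the path up to time $\tau$, is at most $1$.

We now apply Lemma \ref{updown}(a). The factor $a_T$ cancels, and for large $N$
\[
q\le N^{-1/2}+C\exp\{-2\theta L+C\theta K+T\bL(\theta)\}.
\]
Choose $\theta=2L/(\si^2T)$, which tends to zero. Since $K=o(L)$, the exponent equals
\[
-(1+o(1))\frac{2L^2}{\si^2T}=-\big(\kappa(1-\eps)^2+o(1)\big)\frac{\log^2N}T .
\]
It diverges and it is $o(\log N)$. Hence the constants and the negative powers of $N$, here and in \eqref{Dq}, can be absorbed in the $o(1)$. \qed

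\subsection{Proof of Proposition \ref{lower}}

Choose $\delta\le1/N$. Let $t\in[T-\sqrt T,T]$ be the integer given by Proposition \ref{front}(b). Put $K=K_t$ and $\J=[f_t,f_t+R_0]$, and let $\ell,\nu,a,b$ be as in Lemma \ref{glue}. By \eqref{rep2}, the middle term in that lemma is $1-U_t^\delta(\ga_t+R_0)\ge1/2$. Therefore
\begin{equation}\label{ab2}
ab\ge\tfrac12\sqrt t .
\end{equation}
With $R_\eps$ as in Lemma \ref{A1}, we set
\[
L=(1+\eps)\la^{-1}\log N+R_\eps K=o(t).
\]

\noindent{\bf A subsolution with a cutoff.}
Let $\Omega_s$ be the event that no particle of the true process has height above $L$ during $[0,s]$. The sum $\sum_{y\in\und y(s)}e^{\la(y-vs)}$ is a nonnegative martingale with mean at most $Ne^{\la A}$. By Doob's inequality,
\[
P[\Omega_t^c]\le Ne^{\la(A-L)}\le CN^{-\eps}.
\]
Define $V_s(r)=E[F^N_s(r);\Omega_s]$. The events $\Omega_s$ decrease. Moreover, after any time the true process is a subset of the basic process started from the current configuration. Hence $V$ is a subsolution with $V_0\le U_0$. By Lemma \ref{comp}(a),
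\[
d_s:=U^\delta_s-V_s\ge0 ,
\]
and by Lemma \ref{comp}(c),
\begin{equation}\label{Ed}
\mathcal E_N(T)\ge\sup_r\big(U_t(r)-EF^N_t(r)\big)\ge\|d_t\|-2\delta-CN^{-\eps}.
\end{equation}

\noindent{\bf Propagation of the deficit.}
Since $V_s$ vanishes on $[vs+L,\infty)$, we have $d_s=U^\delta_s$ there. For $s\in\G$, \eqref{barrier} and the subsolution property give
\[
d_s\ge\mathbf 1_{(\ga_s,\infty)}\,\T_\delta d_{s-\delta}.
\]
We iterate this from time $t/2$ to time $t$, regarding $d_{t/2}$ as a density. Using \eqref{tilt}, we obtain
\begin{equation}\label{prop}
\int_{\ga_t}^{\ga_t+R_0}d_t(r)\,dr\ge\int_L^{L+K}dy\;U^\delta_{t/2}\big(\tfrac{vt}2+y\big)\,e^{\la y}\,Q_{t/2,y}\big[e^{-\la S_t};\,G_{t/2,t},\,S_t\in\J\big].
\end{equation}
Let
\[
\Theta=\Big(\frac t2-\ell\Big)\,\bar I\Big(\frac{L+K+1}{t/2-\ell}\Big)
=(1+o(1))\frac{(L+K+1)^2}{(1-2\eps)\si^2T}.
\]
We use Lemma \ref{A1}(b) on $[0,\ell]$ and Lemma \ref{A2} on $[\ell,t/2]$. Together with \eqref{rep2}, they give for $y\in[L,L+K]$
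\[
e^{\la y}U^\delta_{t/2}\big(\tfrac{vt}2+y\big)\ge e^{-\la}Q_\mu\big[G_{t/2},\,S_{t/2}\in(y,y+1]\big]\ge c_\eps\,a\,t^{-1/2}e^{-\Theta}.
\]
By duality and the same two lemmas,
\begin{align*}
\int_L^{L+K}dy\;Q_{t/2,y}\big[e^{-\la S_t};\,G_{t/2,t},\,S_t\in\J\big]
&\ge\hat Q_\nu\big[\hat G^t_{t/2},\,S_{t/2}\in[L,L+K]\big]\\
&\ge c_\eps\,b\,Kt^{-1/2}e^{-\Theta}.
\end{align*}
Inserting both bounds in \eqref{prop} and using \eqref{ab2}, we find
\[
R_0\|d_t\|\ge c_\eps\,ab\,Kt^{-1}e^{-2\Theta}\ge c_\eps e^{-2\Theta}.
\]
With \eqref{Ed} and the values of $\Theta$ and $L$, this proves the proposition. \qed

\appendix

\section{Probability estimates}

The statements below are written for $Q$. They hold for $\hat Q$ with the same proofs. We write $S_s=S_0+B_s+J_s$, where $B$ is the Brownian part and $J$ is the centered compound Poisson part. We denote by $Q^\theta$ the law obtained by tilting with $e^{\theta(S_s-S_0)-s\Lambda(\theta)}$.

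\begin{lemma}\label{A1}
Let $t\ge1$, $K=K_t$, $|x|\le K$ and $\alpha=\inf\{s:S_s>2K\}$. Consider finitely many constraints $S_{s_i}>w_i$, with $s_i\in[0,t]$ and $w_i\le K$. Let $\mathcal G_\ell$ be the event that those with $s_i\le\ell$ are satisfied.

{\rm(a)} For $\ell\le t$ we have $Q_x[\alpha\le\ell,\,\mathcal G_\alpha]\le2Q_x[\mathcal G_\ell]$.

{\rm(b)} For $\eps\in(0,1)$ there are $c_\eps>0$ and $R_\eps\ge4$, independent of $t$, $x$ and the constraints, such that for $\eps t\le\ell\le t$
\[
Q_x[\mathcal G_\ell,\ 2K\le S_\ell\le R_\eps K]\ge c_\eps\,Q_x[\mathcal G_\ell].
\]
\end{lemma}

\begin{proof}
(a) By \eqref{kol}, with probability at least $1/2$ the path stays above $K$ for a time $t$ after $\alpha$. It then satisfies all the remaining constraints.

(b) The events $\mathcal G_\ell$ and $\{S_\ell\ge2K\}$ are increasing in a common finite family of independent increments. By the Harris inequality \cite{Ha} they are positively correlated. Moreover,
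\[
Q_x[S_\ell\ge2K]\ge Q_x[B_\ell\ge4K]\;Q_x[|J_\ell|\le K]\ge2c_\eps
\]
for some $c_\eps>0$. On the other hand $S_\alpha\le3K$. So, for $R\ge4$, part (a) and \eqref{kol} give
\[
Q_x[\mathcal G_\ell,\,S_\ell>RK]\le(R-3)^{-2}Q_x[\mathcal G_\ell].
\]
Choose $R_\eps$ with $(R_\eps-3)^{-2}\le c_\eps$.
\end{proof}

\begin{lemma}\label{A2}
Let $t\ge1$, $K=K_t$, $0<\ell\le t$, $x,y\ge2K$ and $|y-x|\le\ell$. The density at $y$ of the measure $Q_x[S_\ell\in\cdot\,,\ \inf_{s\le\ell}S_s>K]$ is at least
\[
c\,t^{-1/2}\exp\{-\ell\,\bar I((y-x)/\ell)\}.
\]
\end{lemma}

\begin{proof}
We use the version of the density obtained by conditioning on the jumps. For this version the tilting formula holds pointwise.

Let $w=(y-x)/\ell$ and choose $\theta$ with $\Lambda'(\theta)=w$. Then $|\theta|\le1$, because $\Lambda''\ge1$. The density under $Q$ is $e^{-\ell I(w)}$ times the density under $Q^\theta$.

Under $Q^\theta$ we have $S_s=x+ws+B'_s+J'_s$. Here $B'$ is a Brownian motion, and $J'$ is an independent centered compound Poisson process with variance at most $\si_1^2s$. With probability at least $3/4$,
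\[
\sup_{s\le\ell}|J'_s|\le2\si_1\sqrt\ell .
\]
Fix such a path $J'$. The condition $S_\ell=y$ reads $B'_\ell=-J'_\ell$, which has density at least $(2\pi\ell)^{-1/2}e^{-2\si_1^2}$. Given this condition,
\[
S_s=x+ws+J'_s-\frac s\ell J'_\ell+B^0_s\ge2K-4\si_1\sqrt\ell+B^0_s ,
\]
where $B^0$ is a Brownian bridge of length $\ell$. The bridge stays above $-\sqrt\ell$ with probability $1-e^{-2}$. In that case $S>K$ on $[0,\ell]$, by the choice of $C_0$.
\end{proof}

\begin{lemma}\label{A3}
For $T\ge1$, $0\le\ell\le T$, $z\ge\sqrt T$ and $0\le\theta\le1$,
\[
Q_0\big[S_\ell\in[z,z+1]\big]\le CT^{-1/2}\exp\{-\theta z+C\theta\sqrt T+\ell\bL(\theta)\}.
\]
\end{lemma}

\begin{proof}
Let $\bar\ell=\max\{\ell,1\}$ and $\theta'=\theta+\bar\ell^{-1/2}\le2$. Because of the Brownian part, under $Q^{\theta'}$ the variable $S_\ell$ falls in a given unit interval with probability at most $\bar\ell^{-1/2}$. The left side is therefore at most
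\[
\bar\ell^{-1/2}e^{-\theta'z+\ell\Lambda(\theta')}.
\]
Since $\Lambda'(s)\le Cs$ on $[0,2]$, we have $\ell(\Lambda(\theta')-\Lambda(\theta))\le C\theta\sqrt T+C$. Finally,
\[
\bar\ell^{-1/2}e^{-z/\sqrt{\bar\ell}}\le1/z\le T^{-1/2}.\qedhere
\]
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{At} R. Atar, A weak formulation of free boundary problems and its application to hydrodynamic limits of particle systems with selection, arXiv:2011.07535.
\bibitem{BF} J. B\'erard, B. Fr\'enais, Hydrodynamic limit of $N$-branching Markov processes, arXiv:2311.12453.
\bibitem{BG} J. B\'erard, J.-B. Gou\'er\'e, Brunet--Derrida behavior of branching-selection particle systems on the line, Comm. Math. Phys. 298 (2010).
\bibitem{BBS} J. Berestycki, N. Berestycki, J. Schweinsberg, The genealogy of branching Brownian motion with absorption, Ann. Probab. 41 (2013).
\bibitem{BBNP} J. Berestycki, \'E. Brunet, J. Nolen, S. Penington, Brownian bees in the infinite swarm limit, Ann. Probab. 50 (2022).
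\bibitem{BBP} J. Berestycki, \'E. Brunet, S. Penington, Global existence for a free boundary problem of Fisher--KPP type, Nonlinearity 32 (2019).
\bibitem{BPT} J. Berestycki, S. Penington, O. Tough, Convergence and front position for an FKPP-type free boundary problem, arXiv:2511.23457.
\bibitem{BT} J. Berestycki, O. Tough, Selection principle for the $N$-BBM, arXiv:2407.05792.
\bibitem{BD} \'E. Brunet, B. Derrida, Shift in the velocity of a front due to a cutoff, Phys. Rev. E 56 (1997).
\bibitem{DH} F. M. Dekking, B. Host, Limit distributions for minimal displacement of branching random walks, Probab. Theory Related Fields 90 (1991).
\bibitem{DFPS1} A. De Masi, P. A. Ferrari, E. Presutti, N. Soprano-Loto, Hydrodynamics of the $N$-BBM process, arXiv:1707.00799.
\bibitem{DFPS2} A. De Masi, P. A. Ferrari, E. Presutti, N. Soprano-Loto, Non local branching Brownians with annihilation and free boundary problems, arXiv:1711.06390.
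\bibitem{DR} R. Durrett, D. Remenik, Brunet--Derrida particle systems, free boundary problems and Wiener--Hopf equations, Ann. Probab. 39 (2011).
\bibitem{Ha} T. E. Harris, A lower bound for the critical probability in a certain percolation process, Proc. Cambridge Philos. Soc. 56 (1960).
\bibitem{KNS} D. A. Kessler, Z. Ner, L. M. Sander, Front propagation: precursors, cutoffs and structural stability, Phys. Rev. E 58 (1998).
\bibitem{Lee} J. Lee, A free boundary problem with non local interaction, arXiv:1801.09410.
\bibitem{LM} A. Legrand, P. Maillard, Time-inhomogeneous $N$-particle branching Brownian motion and the continuous random energy model, arXiv:2402.04917.
\bibitem{Mai} P. Maillard, Speed and fluctuations of $N$-particle branching Brownian motion with spatial selection, Probab. Theory Related Fields 166 (2016).
\bibitem{PvS} D. Panja, W. van Saarloos, The weakly pushed nature of ``pulled'' fronts with a cutoff, Phys. Rev. E 65 (2002).
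\bibitem{vdV} A. W. van der Vaart, \emph{Asymptotic Statistics}, Cambridge University Press, 1998.
\bibitem{Yu} V. V. Yurinskii, Exponential inequalities for sums of random vectors, J. Multivariate Anal. 6 (1976).
\end{thebibliography}

\end{document}
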